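\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}} \def\Aut{\mathrm{Aut}} \def\GL{\mathrm{GL}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}}
\def\K{\mathcal{K}} \def\C{\mathcal{C}} \def\T{\mathcal{T}}
\def\F{\mathbb{F}} \def\a{\alpha} \def\hK{\widehat{\mathcal{K}}}
\def\la{\langle} \def\ra{\rangle}

\title{Linear representations of arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the isomorphisms between linear representations $T_n^*(\K)$ and $T_n^*(\K')$ in $\PG(n+1,q)$, $q>2$, with no condition on the point sets. First, we reduce to indecomposable sets $\K$ and prove that the translations lie in a normal $p$-subgroup of the automorphism group. We deduce that an isomorphism is either semilinear over the field of the closure of $\K$, or a triangular polynomial map. The second kind occurs exactly when $\K$ admits a certain quadratic map. This gives a necessary and sufficient condition for all isomorphisms to be induced by collineations.

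Next, we show that $T_n^*(\K)$ determines an indecomposable set $\K$ up to $\PGammaL$-equivalence if $n\leq 2q-3$, and that this fails for every $q>2$ and every $n\geq 6q-3$. Finally, for point graphs it already fails in dimension $O(\log p)$, so that some elementary abelian $p$-group of rank $O(\log p)$ is not a CI-group.
\end{abstract}
{\bf Keywords:} Linear representation, automorphism group, isomorphism problem, CI-group

\noindent
{\bf MSC:} 51E20, 05C60

\section{Introduction}

A geometry embedded in a projective space inherits symmetries from that space, and one would like to know whether it has others. Following \cite{CRV,DRV}, we consider this question:
\begin{itemize}
\item[(Q)] Do all isomorphisms between two given embedded geometries extend to collineations?
\end{itemize}

\begin{definition}
Let $\K$ be a non-empty set of points in a hyperplane $H_\infty$ of $\PG(n+1,q)$. The {\em linear representation} $T_n^*(\K)$ has as points the points outside $H_\infty$, and as lines the lines not in $H_\infty$ that meet $\K$.
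\end{definition}

Cara, Rottey and Van de Voorde \cite{CRV} answered (Q) affirmatively for $q>2$ under two assumptions. The first is that $\K$ contains a frame and lies in no proper subgeometry. The second is {\em Property $(*)$}: no plane meets $\K$ in exactly two lines, with or without their common point. For $\K$ a pair of lines in a plane they found the automorphism $(x,y,z)\mapsto(x,y,z+xy)$, and they noted that Property $(*)$ is nevertheless not necessary. De Winter, Rottey and Van de Voorde \cite{DRV} treated the sets that contain a frame and lie in a proper subgeometry; such sets have Property $(*)$. There, all isomorphisms come from collineations of a Barlotti--Cofman representation. In both situations, isomorphic linear representations have $\PGammaL$-equivalent sets at infinity.

Over the reals, Artstein-Avidan and Slomka \cite{AS} obtained a multi-affine form for maps that send the lines in a few directions to lines, and remarked that many of their results hold over other fields. For $n=1$, point graphs were recently studied in \cite{MPY}.

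In this paper we only assume $q>2$. This cannot be dropped, since for $q=2$ and $\K=H_\infty$ every permutation of the points is an automorphism.

In Section \ref{grids} we reduce to {\em indecomposable} sets, a class that includes all sets containing a frame. In Section \ref{trans} we prove that the translations lie in a normal $p$-subgroup of the automorphism group. This is the tool that replaces Property $(*)$.

In Section \ref{isos} we show that an isomorphism is either of the kind found in \cite{DRV}, or a triangular polynomial map (Theorem \ref{structure}). In Section \ref{shears} we determine exactly when the second kind occurs (Theorem \ref{criterion}). We then characterise the sets $\K$ for which (Q) has a positive answer (Theorem \ref{answer}).

In Section \ref{problem} we ask whether $T_n^*(\K)$ still determines an indecomposable set $\K$. It does if $n\leq 2q-3$ (Theorem \ref{small}), and in general it does not if $n\geq 6q-3$ (Theorem \ref{large}). So the threshold is linear in $q$; we do not determine its exact value. In Section \ref{graph} we show that point graphs behave quite differently.

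\section{Linear representations and their grids}\label{grids}

Throughout, $q>2$ is a power of the prime $p$. We identify the affine points with the vectors of $V=\F_q^{n+1}$, and $H_\infty$ with $\PG(V)$. We write $\hK$ for the set of non-zero vectors representing points of $\K$, $\tau_x$ for the translation by $x$, and $\T$ for the translation group.

The connected components of $T_n^*(\K)$ are the cosets of $\la\K\ra$, each a copy of the linear representation of $\K$ in its own span. So we assume that $\K$ spans $V$, unless stated otherwise. The letter $\a$ denotes an isomorphism from $T_n^*(\K)$ to $T_n^*(\K')$, normalised by $\a(0)=0$. For $n\geq1$, it is induced by a collineation if and only if it is semilinear. We put $D_y\a(x)=\a(x+y)-\a(x)$.

A {\em grid} consists of two families of $q$ pairwise disjoint affine lines, such that lines from different families meet. The next two lemmas are essentially in \cite{CRV}; see also \cite{AS}.

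\begin{lemma}\label{grid}
Let $x+\la u\ra$ and $x+\la v\ra$ be distinct lines of a grid. There is a vector $w$, with $w=0$ or $w\notin\la u,v\ra$, such that the lines of the grid are obtained by fixing $s$ or $t$ in
\[\{x+su+tv+stw\mid s,t\in\F_q\}.\]
\end{lemma}
\begin{proof}
Let the other grid lines through $x+u$ and $x+v$ meet in $x+u+v+w$. If two lines of one family are coplanar, their plane contains the grid, each family is a parallel class, and $w=0$. Otherwise $u,v,w$ are independent. The transversals to $x+\la u\ra$, $x+v+\la u+w\ra$ and a third line of this family define a projectivity between the first two. It maps the affine points onto the affine points, so it is an affinity. It sends $x+su$ to $x+v+s(u+w)$ for $s=0,1$, hence for all $s$. The other family is treated in the same way.
\end{proof}

We call the grid {\em flat} if $w=0$, and {\em twisted} otherwise. The point set of a twisted grid contains no further line. If a twisted grid belongs to $T_n^*(\K)$, then $u+sw,\,v+sw\in\hK$ for all $s$. For independent $u,v\in\hK$, the image under $\a$ of the flat grid in $x+\la u,v\ra$ is flat if and only if $D_uD_v\a(x)=0$.

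\begin{lemma}\label{plane}
If an affine plane $\pi$ has at least $q$ points of $\K$ at infinity, then $\a$ maps $\pi$ semi-affinely onto a plane.
\end{lemma}
\begin{proof}
The set $\a(\pi)$ carries a grid and a further line, so it is a plane. The map $\a$ sends $q$ parallel classes of $\pi$ to parallel classes. Two points lie on a line of the last class precisely when no line of these $q$ classes joins them. So $\a$ induces a collineation of affine planes.
\end{proof}

\begin{lemma}\label{split}
Let $\K=\K_1\cup\K_2$ be a partition with $D_uD_v\a=0$ for all $u\in\hK_1$, $v\in\hK_2$. Then $D_xD_y\a=0$ for all $x\in\la\K_1\ra$, $y\in\la\K_2\ra$. Moreover, there is a partition $\K'=\K_1'\cup\K_2'$ such that $\a$ maps the lines with direction in $\K_i$ onto those with direction in $\K_i'$. In particular $\a(\la\K_i\ra)=\la\K_i'\ra$.
\end{lemma}
\begin{proof}
The first claim follows by writing $x$ and $y$ as sums of vectors of $\hK_1$ and $\hK_2$. Put $\K_i'(x)=\{\la D_u\a(x)\ra\mid u\in\hK_i\}$. These two sets partition $\K'$. The first is unchanged when we add a vector of $\hK_2$ to $x$, and the second when we add a vector of $\hK_1$. So the partition does not depend on $x$.
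\end{proof}

\begin{definition}
The set $\K$ is {\em indecomposable} if there is no decomposition $V=V_1\oplus V_2$ into non-zero subspaces with $\hK\subseteq V_1\cup V_2$. In general there is a unique finest decomposition $V=V_1\oplus\dots\oplus V_r$ with $\hK\subseteq\bigcup V_i$. The sets $\K\cap\PG(V_i)$ are the {\em components} of $\K$; they are the connected components of its matroid. A point that forms a component by itself is {\em isolated}.
\end{definition}

\begin{theorem}\label{comp}
The isomorphisms $\a$ are exactly the maps $\sum x_i\mapsto\sum\a_i(x_i)$, $x_i\in V_i$, where the components of $\K$ and $\K'$ are paired off and the $\a_i$ are isomorphisms, fixing $0$, between the linear representations of paired components.
\end{theorem}
\begin{proof}
For a twisted grid of $T_n^*(\K)$, the vectors $u,u+w,v,v+w$ form a minimal dependent set, so they belong to one component. Hence, for $u,v$ in different components, only one grid contains $x+\la u\ra$ and $x+\la v\ra$. The images of these lines therefore also lie in only one grid, which must be the flat one. So Lemma \ref{split} applies to each component and its complement. It shows that $\a(\sum x_i)=\sum\a(x_i)$, and that $V=\bigoplus\a(V_i)$ is a decomposition for $\K'$. Applying this to $\a^{-1}$ shows that it is the finest one. The converse is clear.
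\end{proof}

For an isolated point, $\a_i$ is an arbitrary bijection fixing $0$. In the rest of this section, $\K$ is indecomposable and $n\geq1$.

\begin{lemma}\label{phi}
For each $u\in\hK$ there is an additive permutation $\varphi_u$ of $\F_q$, with $\varphi_u(1)=1$, such that $\a(x+su)=\a(x)+\varphi_u(s)D_u\a(x)$ for all $x\in V$, $s\in\F_q$.
\end{lemma}
\begin{proof}
Let $L$ be any line with direction $\la u\ra$. For $y\in\hK\setminus\la u\ra$, Lemma \ref{grid} shows that $\a\tau_y\a^{-1}$ induces an affinity from $\a(L)$ to $\a(L+y)$. These vectors $y$ generate $V$, since $\la u\ra$ is not isolated. So the same holds for all $y\in V$, and the permutation $\varphi_u$ defined by the formula does not depend on $x$. Taking $y\in\la u\ra$, we see that $\a$ conjugates the translation group of $L$ to a subgroup of order $q$ of the affine group of $\a(L)$. The only such subgroup is the translation group, so $\varphi_u$ is additive.
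\end{proof}

Choose a basis $b_0,\dots,b_n$ in $\hK$. Join $b_i$ to a further point of $\K$ if the $i$-th coordinate of that point is non-zero. This bipartite graph is connected. Rescale the $b_i$ and the representatives of the further points so that the coordinates on the edges of a spanning tree are $1$. Let $\F_\K$ be the field generated by all resulting coordinates.

This normalisation is unique up to a common scalar, and it can be carried out inside any $n$-dimensional subgeometry containing $\K$. So the points with coordinates in $\F_\K$ form the smallest such subgeometry. When $\K$ contains a frame, this is the {\em closure} of \cite{CRV,DRV}. The argument for the next lemma is standard; compare \cite[Lemma 3.1]{MPY}.

\begin{lemma}\label{additive}
The additive isomorphisms from $T_n^*(\K)$ to linear representations are the maps
\begin{equation}\label{add}
\textstyle\sum s_ib_i\mapsto\sum\varphi(s_i)b_i',
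\end{equation}
where $b_0',\dots,b_n'$ is a basis and $\varphi$ is an $\F_\K$-semilinear permutation of $\F_q$ with $\varphi(1)=1$. If $\a$ is additive, then $\K$ and $\K'$ are $\PGammaL$-equivalent.
\end{lemma}
\begin{proof}
Let $\a$ be additive. The vectors $b_i'=\a(b_i)$ form a basis. Put $\varphi_i=\varphi_{b_i}$. For a normalised representative $u=\sum a_ib_i$, the equation $\a(su)=\varphi_u(s)\a(u)$ gives $\varphi_i(sa_i)=\varphi_u(s)\varphi_i(a_i)$. Thus $\varphi_i=\varphi_u$ along the edges of the tree, and all these maps equal one map $\varphi$. The elements $a$ with $\varphi(sa)=\varphi(s)\varphi(a)$ for all $s$ form a subfield, which contains $\F_\K$. So $\varphi$ is $\F_\K$-semilinear.

Conversely, (\ref{add}) maps the lines with direction $\la\sum a_ib_i\ra\in\K$ onto those with direction $\la\sum\varphi(a_i)b_i'\ra$. The last claim holds because $\varphi|_{\F_\K}$ extends to an automorphism of $\F_q$.
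\end{proof}

\section{The translation group}\label{trans}

Put $G=\Aut(T_n^*(\K))$, and let $N=O_p(G)$ be its largest normal $p$-subgroup. We need the Baer--Suzuki theorem.

\begin{result}{\rm\cite[Theorem 3.8.2]{Gor}}\label{BS}
If an element of a finite group $G$ generates a $p$-group with each of its conjugates, then it lies in $O_p(G)$.
\end{result}

\begin{theorem}\label{Op}
If $\K$ is indecomposable and $n\geq1$, then $\T\leq N$.
\end{theorem}
\begin{proof}
Let $u\in\hK$, $g\in G$ and $\rho=g\tau_ug^{-1}$. By Result \ref{BS}, it suffices to show that $\la\tau_u,\rho\ra$ induces a $p$-group on the orbit of each point $x$.

Call the images under $g$ of the lines with direction $\la u\ra$ {\em $\rho$-lines}. They partition $V$, and by Lemma \ref{phi}, $\rho$ acts on each of them as a translation. Put $v=\rho(x)-x$, so that $x+\la v\ra$ is a $\rho$-line. If $v\in\la u\ra$, both generators translate this line and we are done.

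Otherwise, consider the flat grid through $g^{-1}(x+\la u\ra)$ and $g^{-1}(x+\la v\ra)$. Its image under $g$ is a grid $\{x+su+tv+stw\}$. The lines with $s$ fixed are $\rho$-lines, and $\rho$ permutes the lines with $t$ fixed. Hence $\rho(x+su)=x+su+v+sw$. We claim that
\[\rho(x+su+y)=x+su+y+v+sw\qquad\text{for all }y\in\la v,w\ra.\]
If $w=0$, this holds because $x+su+\la v\ra$ is a $\rho$-line. If $w\neq0$, the plane $\pi=x+su+\la v,w\ra$ contains a $\rho$-line and has at least $q$ points of $\K$ at infinity. By Lemma \ref{plane}, $g^{-1}$ maps $\pi$ semi-affinely onto a plane, and this plane is invariant under $\tau_u$. So $\rho$ acts on $\pi$ as a translation, which proves the claim.

Thus $\tau_u$ and $\rho$ stabilise $x+\la u,v,w\ra$ and act on it as unitriangular affine maps. Such maps generate a $p$-group.
\end{proof}

\begin{lemma}\label{kernel}
For any spanning set $\K$, the automorphisms that fix $0$ and all vectors of $\hK$ form a $p$-group $E$. If $\K$ is indecomposable and $n\geq1$, then $E\leq N$.
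\end{lemma}
\begin{proof}
Let $g\in E$ have order prime to $p$, and let $u,v\in\hK$ be independent. Write $g(u+v)=u+v+w$, and suppose $w\neq0$. Then $g$ maps the flat grid in $\la u,v\ra$ to a twisted grid, so $u+sw,\,v+sw\in\hK$ for all $s$. By Lemma \ref{plane}, $g$ is semi-affine on $u+\la v,w\ra$. Therefore
\[g(u+v+sw)=g(u+v)+g(u+sw)-g(u)=u+v+(s+1)w.\]
This gives an orbit of length $p$, a contradiction. So $g$ fixes every point collinear with $u$. Repeating the argument with $u$ as origin, we find $g=1$ by connectedness.

The group $E$ is normal in the stabiliser $G_0$. In the indecomposable case $G=NG_0$ by Theorem \ref{Op}, so $NE$ is a normal $p$-subgroup of $G$.
\end{proof}

\section{The isomorphisms of a linear representation}\label{isos}

We can now describe the isomorphisms that are not covered by Lemma \ref{additive}. A polynomial is {\em multi-affine} if it has degree at most one in each variable.

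\begin{theorem}\label{structure}
Let $\K$ be indecomposable, $n\geq1$. Either $\a$ has the form {\rm(\ref{add})}, or $\F_\K=\F_q$ and there is $\sigma\in\Aut(\F_q)$ with the following properties.
\begin{itemize}
\item[(i)] $\varphi_u=\sigma$ for all $u\in\hK$. Hence, for every basis $b_0,\dots,b_n$ in $\hK$, the vector $\a(\sum x_ib_i)$ is a multi-affine polynomial in $x_0^\sigma,\dots,x_n^\sigma$.
\item[(ii)] With respect to suitable bases of the domain and the image,
\[\a(x_0,\dots,x_n)=\big(x_0^\sigma,\ x_1^\sigma+f_1(x_0),\ \dots,\ x_n^\sigma+f_n(x_0,\dots,x_{n-1})\big)\]
for certain polynomials $f_1,\dots,f_n$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\a$ is not additive. Then $w'=D_uD_v\a(x)\neq0$ for some $x\in V$ and $u,v\in\hK$, and $u,v$ are independent by Lemma \ref{phi}. Consider any such triple, and put $u'=D_u\a(x)$, $v'=D_v\a(x)$. By Lemma \ref{plane}, $\a^{-1}$ is semi-affine on the planes $\a(x)+\la u',w'\ra$ and $\a(x)+\la v',w'\ra$. These planes share a line, so the two field automorphisms agree. Thus
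\begin{equation}\label{pair}
D_uD_v\a\neq0\quad\Longrightarrow\quad\varphi_u=\varphi_v\in\Aut(\F_q).
\end{equation}
We also see that $\K$ contains $q$ collinear points. A proper subgeometry does not, so $\F_\K=\F_q$.

(i) Partition $\K$ into classes: the non-empty sets $\K_\sigma=\{\la u\ra\mid\varphi_u=\sigma\}$ for $\sigma\in\Aut(\F_q)$, and a singleton for each remaining point. By (\ref{pair}), Lemma \ref{split} applies to each class $\C$ and its complement. Put $Z_\C=\la\C\ra\cap\la\K\setminus\C\ra$. For $z\in Z_\C$, that lemma gives $D_yD_z\a=0$ both for $y\in\la\C\ra$ and for $y\in\la\K\setminus\C\ra$. So $\a(x+z)=\a(x)+\a(z)$ for all $x\in V$.

For a scalar $\lambda\in\F_q^*$ put $\tilde\lambda=\a^{-1}\lambda\a$, and let $A\leq G_0$ be generated by all $\lambda$ and $\tilde\lambda$. By Lemma \ref{split}, $A$ acts on the linear representation of $\C$ in $\la\C\ra$, and it stabilises $Z_\C$. It acts additively on $Z=\sum_\C Z_\C$, so $Z$ is an $\F_pA$-module. Say that a composition factor of $Z$ has {\em type $\sigma$} if
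\[g_{\lambda,\sigma}=\lambda^{-1}\,\widetilde{\lambda^\sigma}\]
acts trivially on it for every $\lambda$. A factor is a non-zero $\F_q$-space, so it has at most one type.

Let $\C=\K_\sigma$. The elements $g_{\lambda,\sigma}$ fix all vectors representing points of $\C$. By Lemma \ref{kernel}, they lie in a normal $p$-subgroup of the group induced by $A$ on $\la\C\ra$. Such a subgroup acts trivially on simple modules in characteristic $p$. So all composition factors of $Z_\C$ have type $\sigma$. For a remaining singleton $\C=\{\la u\ra\}$, the module $Z_\C$ is $0$ or the simple module $\la u\ra$. The latter has no type, because $\varphi_u\notin\Aut(\F_q)$.

By (\ref{pair}), some $\K_\sigma$ is non-empty. If $z\in Z_{\K_\sigma}$ is written as $\sum_{\C\neq\K_\sigma}z_\C$ with $z_\C\in\la\C\ra$, then each $z_\C$ lies in $Z_\C$. So $Z_{\K_\sigma}$ is a submodule of $\sum_{\C\neq\K_\sigma}Z_\C$, which has no composition factor of type $\sigma$. Hence $Z_{\K_\sigma}=0$. Since $\K$ is indecomposable, $\K=\K_\sigma$.

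(ii) We construct subspaces $0=Y_0<Y_1<\dots<Y_r=V$ whose cosets are permuted by $G$. Given $Y_i\neq V$, let $N_i$ be the $p$-group induced by $N$ on $V/Y_i$. By Theorem \ref{Op} it contains the translations of $V/Y_i$, which form a regular abelian, hence self-centralising, group. So the centre of $N_i$ consists of the translations by a non-zero subgroup $Y_{i+1}/Y_i$. As $G$ normalises this centre, $Y_{i+1}$ is an $\F_q$-subspace and $G$ permutes its cosets.

Define $Y_i'$ in the same way for $\K'$. The construction is canonical, so $\a$ maps cosets of $Y_i$ to cosets of $Y_i'$ and conjugates the two centres. By (i) and Lemma \ref{kernel}, each $g_{\lambda,\sigma}$ lies in $N$, so it fixes $Y_{i+1}/Y_i$ pointwise. Together these facts give
\begin{equation}\label{flag}
\a(x+\lambda y)\equiv\a(x)+\lambda^\sigma\a(y)\pmod{Y_i'}\qquad(x\in V,\ y\in Y_{i+1},\ \lambda\in\F_q).
\end{equation}
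Now take a basis adapted to the flag, with the vectors of $Y_1$ last, and its image under $\a$.
\end{proof}

\section{Shears and the answer to (Q)}\label{shears}

\begin{definition}
Let $\theta:V\to V$ be a quadratic map: $\theta(\lambda x)=\lambda^2\theta(x)$, and $B(x,y)=\theta(x+y)-\theta(x)-\theta(y)$ is bilinear. We call $\theta$ a {\em shear} of $\K$ if, for all $u\in\hK$ and $x,y\in V$,
\[\theta(u)=0,\qquad u+B(x,u)\in\hK,\qquad\theta(x+\theta(y))=\theta(x).\]
\end{definition}

For a shear $\theta$, the map $1+\theta$ has inverse $1-\theta$ and sends $x+su$ to $x+\theta(x)+s(u+B(x,u))$. So it is an automorphism of $T_n^*(\K)$. If $\theta\neq0$, then $w=B(u,v)\neq0$ for some $u,v\in\hK$, and $1+\theta$ is not additive. In that case $w=\theta(u+v)$, so $\theta(au+bv+cw)=abw$, and the plane $\la u,v,w\ra$ violates Property $(*)$. Thus sets with Property $(*)$ have no non-zero shear.

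\begin{theorem}\label{criterion}
Let $\K$ be indecomposable, $n\geq1$, and $q=q_0^t$ with $q_0=|\F_\K|$. The following are equivalent.
\begin{itemize}
\item[(a)] $\K$ has no non-zero shear.
\item[(b)] Every automorphism of $T_n^*(\K)$ fixing $0$ is additive.
\item[(c)] Every isomorphism $\a$ from $T_n^*(\K)$ to a linear representation has the form {\rm(\ref{add})}. In particular, it is induced by an element of $\PGammaL(t(n+1)+1,q_0)$ in the Barlotti--Cofman representation.
\end{itemize}
\end{theorem}
\begin{proof}
We have just seen that (c)$\Rightarrow$(b)$\Rightarrow$(a). For the converses we use the description of abelian regular affine groups by commutative products \cite{CDS}.

Suppose that $\beta:T_n^*(\K'')\to T_n^*(\K)$ is a non-additive isomorphism with $\beta(0)=0$, and that $\T_1=\beta\T\beta^{-1}$ normalises $\T$. By Theorem \ref{structure}, after applying a field automorphism to $\K''$ we may assume that $\beta$ is $\F_q$-affine on all lines of $T_n^*(\K'')$. The element of $\T_1$ that maps $0$ to $a$ has the form
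\[\rho_a(x)=a+x+B(a,x),\]
with $B$ additive in $x$. Since $\T_1$ is abelian, $B$ is symmetric. Since $\rho_a$ is $\F_q$-affine on the lines of $T_n^*(\K)$, the map $B$ is $\F_q$-bilinear. Also $u+B(a,u)=\rho_a(u)-\rho_a(0)\in\hK$ for $u\in\hK$. Finally,
\begin{equation}\label{hom}
\beta(x+y)=\beta(x)+\beta(y)+B(\beta(x),\beta(y)).
\end{equation}
So $B\neq0$, and taking $x=y$ in $\widehat{\K''}$ gives $B(u,u)=0$ for $u\in\hK$.

(b)$\Rightarrow$(c). If $\a$ is not additive, then by (b) the above applies to $\beta=\a^{-1}$. For $\lambda\in\F_q^*$, the automorphism $\beta\lambda\beta^{-1}$ is additive and agrees with $\lambda$ on $\hK$, so it equals $\lambda$. Thus $\lambda$ normalises $\T_1$, and $\lambda\rho_a\lambda^{-1}=\rho_{\lambda a}$. This reads $B(a,x)=\lambda B(a,x)$. As $q>2$, we get $B=0$, a contradiction.

(a)$\Rightarrow$(b). Suppose that $\T$ is not normal in $G$. We claim that some conjugate $\T_1\neq\T$ normalises $\T$ and is normalised by it. If $\T$ is normal in $N$, any other conjugate will do. Otherwise the normaliser $M$ of $\T$ in the $p$-group $N$ is a proper subgroup. Conjugating $\T$ by an element of $N\setminus M$ that normalises $M$ gives a second normal subgroup of $M$, as required.

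Write $\T_1=\beta\T\beta^{-1}$ with $\beta\in G_0$, and apply the above. The commutator $\rho_a\tau_x\rho_a^{-1}\tau_x^{-1}=\tau_{B(a,x)}$ lies in $\T_1$. Hence $B(W,V)=0$, where $W$ is the span of the values of $B$. Choose $e_1,\dots,e_k\in\hK$ forming a basis modulo $W$, and put
\[\theta_0(x)=\sum_{i<j}x_ix_jB(e_i,e_j)\qquad\text{for }x\equiv\sum x_ie_i\pmod W.\]
This quadratic map has polar form $B$. By (\ref{hom}), $L=(1-\theta_0)\circ\beta$ is additive. So
\[L_0(x)=-\sum_{\lambda\in\F_q^*}\lambda^{-1}L(\lambda x)\]
is $\F_q$-linear. For $x\in\widehat{\K''}$ we have $L(\lambda x)=\lambda\beta(x)-\lambda^2\theta_0(\beta(x))$, and $\sum\lambda=0$, so $L_0(x)=\beta(x)$. Hence $L_0$ is invertible, and $\mu=LL_0^{-1}-1$ is an additive map that equals $-\theta_0$ on $\hK$. As $\hK$ generates $V$, the map $\mu$ takes values in $W$ and satisfies $\mu(\lambda x)=\lambda^2\mu(x)$.

Thus $\theta=\theta_0+\mu$ is a quadratic map $V\to W$ with polar form $B\neq0$, vanishing on $\hK$. For $u\in\hK$ and $w=B(a,u)$ we have $0=\theta(u+w)=\theta(w)$. These vectors $w$ generate $W$, on which $\theta$ is additive, so $\theta(W)=0$. Therefore $\theta(x+\theta(y))=\theta(x)$, and $\theta$ is a non-zero shear.
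\end{proof}

Condition (a) holds, for instance, whenever the stabiliser $\GL(V)_\K$ is irreducible. Indeed, $(1+\theta)\tau_a(1-\theta)\in N$ has linear part $x\mapsto x+B(a,x)$. This part lies in $N\cap\GL(V)_\K$, a normal $p$-subgroup of an irreducible group, so it is trivial. An example without Property $(*)$ is the hyperbolic quadric of $\PG(3,q)$.

We arrive at the answer to (Q).

\begin{theorem}\label{answer}
Let $q>2$, $n\geq1$, and let $\K$ be any non-empty point set of $H_\infty$. Every isomorphism from $T_n^*(\K)$ to a linear representation in $\PG(n+1,q)$ is induced by a collineation if and only if $\K$ spans $H_\infty$, has no non-zero shear, and one of the following holds:
\begin{itemize}
\item[(a)] $q=3$;
\item[(b)] $q$ is prime and $\K$ has no isolated point;
\item[(c)] $\K$ is indecomposable, and $\F_\K=\F_q$ or $q=4$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\K$ does not span, translate one coset of $\la\K\ra$ by a vector of $\hK$ and fix all other points. This automorphism fixes more than half of the points, so it is not semi-affine. A non-zero shear also gives an automorphism that is not semi-affine. So let $\K$ span and have no non-zero shear. A shear of a component, composed with the projection onto its span, is a shear of $\K$. By Theorems \ref{comp} and \ref{criterion}, every $\a$ is therefore additive on each component with more than one point.

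If $q$ is prime, additive maps are linear. An isolated point gives rise to non-linear maps exactly when $q>3$.

Let $q$ not be prime. If $\K$ is decomposable, applying $x\mapsto x^p$ to the coordinates of one component gives an isomorphism that is not semilinear. If $\K$ is indecomposable, we need every $\varphi$ in Lemma \ref{additive} to be a field automorphism. This holds if $\F_\K=\F_q$ or $q=4$. Otherwise $q=q_0^t$ with $q_0=|\F_\K|$ and $t>1$. At least $q-q_0>t$ of the maps $\varphi$ are then $\F_\K$-linear, and only $t$ of these are field automorphisms.
\end{proof}

\section{The isomorphism problem}\label{problem}

Even if $\a$ is not semilinear, $\K$ and $\K'$ may well be equivalent. In small dimension this follows from a lemma in the spirit of Heged\H{u}s's lemma (see \cite{Sri}).

\begin{lemma}\label{linearpart}
Let $f$ be a multi-affine polynomial over $\F_q$ in $m\leq2q-3$ variables, with linear part $f_1$. If $f$ is an affine function on every line with direction $\la u\ra$, then $f(u)-f(0)=f_1(u)$.
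\end{lemma}
\begin{proof}
After rescaling and discarding variables, we may take $u=(1,\dots,1)$. Write $f=\sum_Sa_Sx_S$, where $x_S=\prod_{i\in S}x_i$. Then
\[f(x+tu)=\sum_Ix_I\sum_{S\supseteq I}a_St^{|S|-|I|}.\]
Modulo $t^q-t$, the coefficients of $t^2,\dots,t^{q-1}$ vanish. As $m<2q-1$, the coefficient of $x_It^{q-|I|}$ gives
\[\sum_{S\supseteq I,\,|S|=q}a_S=0\qquad(1\leq|I|\leq q-2).\]
The coefficient of $t$ at $x=0$ gives $f(u)-f(0)=f_1(u)+\sum_{|S|=q}a_S$. We may suppose $m\geq q$. Fix a set $R$ of $m-q+1\leq q-2$ indices. It meets every $q$-set, so
\[0=\sum_{|S|=q}a_S\sum_{I\subseteq R\cap S}(-1)^{|I|}=\sum_{I\subseteq R}(-1)^{|I|}\sum_{S\supseteq I,\,|S|=q}a_S=\sum_{|S|=q}a_S.\qedhere\]
\end{proof}

\begin{theorem}\label{small}
Let $\K$ be indecomposable, and suppose that $n\leq2q-3$ or that $\K$ has no non-zero shear. Then $T_n^*(\K)\cong T_n^*(\K')$ if and only if $\K$ and $\K'$ are $\PGammaL$-equivalent.
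\end{theorem}
\begin{proof}
By Lemma \ref{additive} and Theorem \ref{criterion}, we may assume that $1\leq n\leq2q-3$ and that $\a$ is not additive. Applying a field automorphism to $\K'$, we may take $\sigma=1$ in Theorem \ref{structure}. By (\ref{flag}), $\a$ agrees on $Y_1\neq0$ with a linear map $\Lambda:V\to V$, and $\a-\Lambda$ is a function on $V/Y_1$. This space has dimension at most $n$ and is spanned by the image of $\hK$, and $\a-\Lambda$ is affine along all these directions. By Lemma \ref{linearpart}, it agrees on $\hK$ with a linear map. So some linear map agrees with $\a$ on $\hK$. It sends $\hK$ onto $\widehat{\K'}$, and is therefore invertible.
\end{proof}

With Theorem \ref{comp}, this settles the problem for all point sets when $n\leq2q-3$: the linear representations are isomorphic if and only if the components can be matched in equivalent pairs.

Our counterexamples have the shape introduced by Muzychuk \cite{Muz} and Somlai \cite{Som} for Cayley graphs. The additional difficulty is that lines have to be mapped to lines. Let $u_1,\dots,u_\nu$ be pairwise independent vectors spanning a space $U$, and put
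\[\textstyle W=\{w\in\F_q^\nu\mid\sum w_iu_i=0\},\qquad V=U\oplus W,\]
so that $\dim V=\nu$. Assume that the points $\la u_i\ra$ include no full line, that $\dim W\geq2$, and that no coordinate vanishes identically on $W$. For $c\in\F_q^\nu$, let $\K_c$ be the set of points of the subspaces
\[W\qquad\text{and}\qquad\Pi_i=\{(tu_i,w)\mid t\in\F_q,\ w\in W,\ w_i=tc_i\}\quad(1\leq i\leq\nu).\]

\begin{lemma}\label{construction}
\begin{itemize}
\item[(i)] $\K_c$ is indecomposable. If $\sum c_i\neq0$, it is not $\PGammaL$-equivalent to $\K_0$.
\item[(ii)] Let $f:U\to W$ satisfy $f_i(x+tu_i)=f_i(x)+tc_i$ for all $i,x,t$. Then $(x,w)\mapsto(x,w+f(x))$ is an isomorphism between the point graphs of $T^*_{\nu-1}(\K_0)$ and $T^*_{\nu-1}(\K_c)$. If $f$ is affine on all lines with a direction $\la u_i\ra$, it is an isomorphism between the geometries.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The $\Pi_i$ all meet $W$ non-trivially, and together with $W$ they span $V$. So $\K_c$ is indecomposable. A subspace contained in $\K_c$ projects into a single $\la u_i\ra$, so it lies in $W\cup\Pi_i$, hence in $W$ or in $\Pi_i$. Thus $W$ and the $\Pi_i$ are the maximal subspaces in $\K_c$. Among them, $W$ is the only one that meets all others in hyperplanes, because for each $i$ some coordinate $w_j$ is not proportional to $w_i$ on $W$. So an equivalence from $\K_0$ to $\K_c$ stabilises $W$.

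For $\K_0$, the complement $U$ of $W$ meets every $\Pi_i$ non-trivially. Such a complement for $\K_c$ would be the graph of a linear map $L:U\to W$ with $(Lu_i)_i=c_i$ for all $i$. Then $\sum c_i$ is the trace of the endomorphism $w\mapsto L(\sum w_iu_i)$ of $\F_q^\nu$. This endomorphism has square zero, so $\sum c_i=0$.

(ii) The map preserves differences in $W$. It turns a difference $(tu_i,w)$ into $(tu_i,w+f(x+tu_i)-f(x))$, which adds $tc_i$ to $w_i$. Both claims follow.
\end{proof}

The lemma and its proof remain valid if we add to $W$ a direct summand on which all functions $w_i$ vanish. This raises $n$ by any desired amount.

\begin{theorem}\label{large}
For every $q>2$ and every $n\geq6q-3$, there are indecomposable sets $\K,\K'$ in $\PG(n,q)$ that are not $\PGammaL$-equivalent, although $T_n^*(\K)\cong T_n^*(\K')$.
\end{theorem}
\begin{proof}
Put $m=2q-1$ and $\nu=3m+1=6q-2$. Name the coordinates of $\F_q^\nu$ as $x_k,y_k,z_k$ $(1\leq k\leq m)$ and $s$. Let $W$ be spanned by the following vectors, whose unlisted coordinates are zero:
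\[\omega_0:\ x_1=\dots=x_m=1,\ s=-1;\qquad\omega_k:\ x_k=y_k=z_k=1,\ s=-1.\]
Let $U=\F_q^\nu/W$, and let the $u_i$ be the images of the standard basis vectors. A combination involving $\omega_0$ has weight at least $m\geq5$, and any other non-zero combination has weight at least $4$. So any three $u_i$ are independent, and our assumptions hold.

Write $e_j$ for the elementary symmetric polynomials. Put $d_k=x_k-y_k$ and $b_k=e_{q-1}(d_l:l\neq k)$, and define
\[h=e_q(d_1,\dots,d_m)+s+\sum_lz_l,\qquad g_k=-\Big(x_k+s+\sum_{l\neq k}z_l\Big)b_k.\]
These polynomials are multi-affine.

We check that, as functions, they are invariant under translation by $W$. The factor $x_k+s+\sum_{l\neq k}z_l$ is invariant. Translation by $t\omega_k$, $k\geq1$, fixes all $d_l$ and $s+\sum z_l$. Translation by $t\omega_0$ adds $t$ to all $d_l$ and subtracts $t$ from $s$. In $j+q-1$ variables,
\[e_j(d_1+t,d_2+t,\dots)=\sum_{i=0}^j\binom{q-1+i}{i}t^ie_{j-i}(d_1,d_2,\dots).\]
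Since $(1-X)^{-q}=(1-X^q)^{-1}$ in characteristic $p$, the binomial coefficient is $0$ for $0<i<q$ and $1$ for $i=q$. So $b_k$ is unchanged, and $h$ changes by $t^q-t=0$.

Hence $f=h\omega_0+\sum g_k\omega_k$ defines a map $U\to W$ that is affine along every $u_i$. We compute the derivative of each coordinate of $f$ with respect to its own variable.
\begin{itemize}
\item The $y_k$- and $z_k$-coordinates equal $g_k$, which involves neither $y_k$ nor $z_k$.
\item The $x_k$-coordinate is $h+g_k$, with derivative $b_k-b_k=0$.
\item The $s$-coordinate is $-h-\sum g_k$, with derivative $-1+\sum b_k$. This equals $-1$, because $\sum b_k=q\,e_{q-1}(d_1,\dots,d_m)=0$.
\end{itemize}
So Lemma \ref{construction} applies with $\sum c_i=-1$.
\end{proof}

\section{The point graph}\label{graph}

The point graph of $T_n^*(\K)$ is the Cayley graph of $V$ with connection set $\hK$. We end by showing that Theorem \ref{small} does not extend to point graphs.

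Recall that a group is a {\em CI-group} if any two isomorphic Cayley graphs of it are related by a group automorphism. Somlai \cite{Som} proved that $C_p^{2p+3}$ is not a CI-group, and the best bound reported in \cite{Pal} for general $p$ is rank $2p+2$. We use von Staudt's construction of addition, with repeated doubling, to obtain a small configuration that does not lift modulo $p^2$.

\begin{theorem}
For every prime $p\geq5$ there are $\nu\leq6\log_2p+4$ and two inequivalent indecomposable sets in $\PG(\nu-1,p)$ whose linear representations have isomorphic point graphs. In particular, $C_p^\nu$ is not a CI-group.
\end{theorem}
\begin{proof}
The binary expansion of $p$ gives a chain $1=k_0<\dots<k_r=p$ with $r\leq2\log_2p$, in which each step doubles or adds $1$. As $p\geq5$, the set $J=\{0,k_0,\dots,k_{r-1}\}$ is a proper subset of $\F_p$. Let $u_1,\dots,u_\nu\in U=\F_p^3$, with $\nu=3r+4$, be the vectors
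\[X=(1,0,0),\qquad A_k=(k,0,1),\quad B_k=(k,1,1),\quad C_k=(k,1,0)\qquad(k\in J).\]
They satisfy the assumptions made before Lemma \ref{construction}. Let $\xi_j$ be linear forms defining the lines of $\PG(2,p)$, and put $I=\{(i,j)\mid\xi_j(u_i)=0\}$.

We claim that there are no lifts $\tilde u_i,\tilde\xi_j$ to $\mathbb{Z}/p^2$ with $\tilde\xi_j(\tilde u_i)=0$ for all $(i,j)\in I$. For such lifts, collinear triples would have determinant zero. After changing coordinates and rescaling, $\tilde X,\tilde A_0,\tilde B_0,\tilde C_0$ have the coordinates displayed above. Collinearity with $X$ then gives
\[\tilde A_k=(a_k,0,1),\qquad\tilde B_k=(a_k',1,1),\qquad\tilde C_k=(a_k'',1,0),\]
with $a_1$ a unit. Collinearity of $A_k,C_l,B_{k+l}$ gives $a'_{k+l}=a_k+a_l''$ whenever $k,l,k+l\in J$, with indices modulo $p$. Taking $k=0$ or $l=0$ shows that $a_k=a_k'=a_k''$. Following the chain, we obtain $pa_1=a_0=0$, a contradiction.

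Now take arbitrary lifts, and write $\tilde\xi_j(\tilde u_i)=p\,\varepsilon_{ij}$ for $(i,j)\in I$, with $\varepsilon_{ij}\in\F_p$. By the claim, the linear system
\[\varepsilon_{ij}+\xi_j(y_i)+\eta_j(u_i)=0\qquad((i,j)\in I)\]
has no solution $y_i\in U$, $\eta_j\in U^*$. So there are $\gamma_{ij}\in\F_p$, zero outside $I$, with
\[\sum_j\gamma_{ij}\xi_j=0\ \text{ for all }i,\qquad\sum_i\gamma_{ij}u_i=0\ \text{ for all }j,\qquad\sum_{i,j}\gamma_{ij}\varepsilon_{ij}\neq0.\]
Fix a lift $[a]\in\mathbb{Z}/p^2$ of each $a\in\F_p$. For $x\in U$ with lift $\tilde x$, define
\[f_i(x)=\sum_j\gamma_{ij}\,\frac{\tilde\xi_j(\tilde x)-[\xi_j(x)]}{p}\ \in\F_p.\]
By the first relation, this does not depend on $\tilde x$. By the second, $f=(f_i)$ takes values in $W$. Using the lift $\tilde x+\tilde u_i$ of $x+u_i$, we find $f_i(x+u_i)=f_i(x)+c_i$, where $c_i=\sum_j\gamma_{ij}\varepsilon_{ij}$. By the third relation $\sum c_i\neq0$, and Lemma \ref{construction} completes the proof.
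\end{proof}

For $p\geq17$ we have $\nu-1\leq2p-3$. By Theorem \ref{small}, these two geometries are then not isomorphic, although their point graphs are.

\begin{thebibliography}{99}
\bibitem{AS} S. Artstein-Avidan and B. A. Slomka. The fundamental theorems of affine and projective geometry revisited. arXiv:1604.01762.
\bibitem{CRV} P. Cara, S. Rottey and G. Van de Voorde. The isomorphism problem for linear representations and their graphs. {\em Adv. Geom.} {\bf 14} (2014), 353--367.
\bibitem{CDS} A. Caranti, F. Dalla Volta and M. Sala. Abelian regular subgroups of the affine group and radical rings. {\em Publ. Math. Debrecen} {\bf 69} (2006), 297--308.
\bibitem{DRV} S. De Winter, S. Rottey and G. Van de Voorde. Linear representations of subgeometries. arXiv:1407.3953.
\bibitem{Gor} D. Gorenstein. {\em Finite Groups}. Harper \& Row, 1968.
\bibitem{Muz} M. Muzychuk. An elementary abelian group of large rank is not a CI-group. {\em Discrete Math.} {\bf 264} (2003), 167--185.
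\bibitem{MPY} M. Muzychuk, I. Ponomarenko and C. H. Yip. On isomorphism testing of strongly regular direction graphs. arXiv:2612.04430.
\bibitem{Pal} P. P. P\'alfy. On the isomorphism problem of Cayley digraphs. arXiv:2610.33692.
\bibitem{Som} G. Somlai. Elementary abelian $p$-groups of rank $2p+3$ are not CI-groups. {\em J. Algebraic Combin.} {\bf 34} (2011), 323--335.
\bibitem{Sri} S. Srinivasan. A robust version of Heged\H{u}s's lemma, with applications. {\em TheoretiCS} {\bf 2} (2023), Article 5.
\end{thebibliography}
\end{document}
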